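# Dimension-Free Coresets for Ordered Weighted Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Ordered $k$-Median interpolates between $k$-Median and $k$-Center by weighting the data points according to the rank of their distance to the centers. Braverman, Jiang, Krauthgamer and Wu (2019) showed that one coreset can serve all weight vectors simultaneously, but its size is exponential in the dimension.

We determine what is possible with no dependence on the dimension. For every distortion $\alpha>\sqrt2$, the optimal size of a simultaneous coreset consisting of input points is $k^{J(\alpha)}\log n$, up to factors polylogarithmic in $k$. For $k$-Center alone it is exactly $\Theta(k^{J(\alpha)})$.

The exponent $J(\alpha)$ is an explicit integer-valued step function. It jumps at $\alpha\approx2.414,\ 1.967,\ 1.791,\ldots$, and $J(\sqrt2+\epsilon)=\Theta(\epsilon^{-1/2})$. Below $\sqrt2$, dimension-free coresets do not exist. Our coreset is computed in polynomial time and preserves every monotone symmetric norm of the connection costs.

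## 1 Introduction

This paper is about data reduction for ordered weighted clustering in high dimension. The input is a multiset $X$ of $n$ points in $\mathbb R^d$, and a *center set* is a nonempty set $C\subset\mathbb R^d$ of at most $k$ points. Given weights $v_1\ge\dots\ge v_n\ge0$, number the points so that $\operatorname{dist}(x_1,C)\ge\dots\ge\operatorname{dist}(x_n,C)$. The Ordered $k$-Median objective is
$$\operatorname{cost}_v(X,C):=\sum_{i=1}^n v_i\operatorname{dist}(x_i,C).$$
The sum of the $p$ largest distances, written $\operatorname{cost}_p(X,C)$, is the $p$-Centrum objective. Its extreme cases are $k$-Center ($p=1$) and $k$-Median ($p=n$).

A *weighted subset* $X'$ of $X$ gives the points of $X$ nonnegative integer multiplicities that sum to $n$. Its *size* is the number of distinct points it uses. It is a *coreset of distortion $\alpha$* for an objective if every center set $C$ satisfies
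$$\alpha^{-1}\operatorname{cost}(X,C)\le\operatorname{cost}(X',C)\le\alpha\operatorname{cost}(X,C).$$
It is *simultaneous* if this holds for all weight vectors $v$.

Braverman, Jiang, Krauthgamer and Wu [BJKW19] constructed simultaneous coresets with error $1\pm\epsilon$ and size $\epsilon^{-d-O(1)}k^2\log^2n$. (Their coresets may use points outside $X$.) For $k$-Median and $k$-Means, a long line of work has removed the dependence on $d$ altogether. For ordered objectives this is impossible at distortion $1+\epsilon$, because they include $k$-Center. So how accurate can a dimension-free simultaneous coreset be, and how large must it be at each accuracy?

### 1.1 Our Contribution

The answer is governed by one recurrence. For $\alpha>\sqrt2$, let $\rho_0:=0$, and as long as $\rho_{j-1}\le\sqrt2$ let
$$\rho_j:=\Big(\alpha^2+1-2\alpha\sqrt{1-\rho_{j-1}^2/2}\Big)^{1/2}.\tag{1}$$
Define $J(\alpha)$ as the first index $j$ with $\rho_j>\sqrt2$. Throughout, hidden constants may depend on $\alpha$, but never on $k$, $n$ or $d$.

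**Theorem 1.1** (informal version of Theorems 4.1 and 4.6). *For every $\alpha>\sqrt2$, every $n$-point set in $\mathbb R^d$ has a simultaneous coreset of distortion $\alpha$ and size $k^{J(\alpha)}\log n\cdot\operatorname{polylog}k$, computable in polynomial time. Some inputs require size $\Omega(k^{J(\alpha)}\log n/\log k)$.*

For $k$-Center the two bounds match up to a constant factor.

**Theorem 1.2** (informal version of Theorems 3.1 and 4.6). *For every $\alpha>\sqrt2$, the optimal size of a $k$-Center coreset of distortion $\alpha$ is $\Theta(k^{J(\alpha)})$. Moreover, every data structure that estimates $k$-Center costs within ratio $\alpha$ needs $\Omega(k^{J(\alpha)})$ bits.*

The tradeoff is therefore a staircase. Its first steps are as follows, with the breakpoints rounded.

| distortion $\alpha$ | optimal size for $k$-Center |
|---|---|
| $\alpha>1+\sqrt2$ | $\Theta(k)$ |
| $1.967<\alpha\le1+\sqrt2$ | $\Theta(k^2)$ |
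| $1.791<\alpha\le1.967$ | $\Theta(k^3)$ |
| $1.696<\alpha\le1.791$ | $\Theta(k^4)$ |
| $\alpha=\sqrt2+\epsilon$ | $k^{\Theta(1/\sqrt\epsilon)}$ |
| $\alpha<\sqrt2$ | $2^{\Omega(d)}$ |

The last row follows from a known example [AS15], recalled in Section 4.4. The other dimension-free bounds we are aware of are distortion $3$ with $k+1$ points [Gon85] and distortion $\sqrt2+\epsilon$ for $k=1$ [AS15]. Both concern $k$-Center only. Thus $\sqrt2$ remains the threshold for all $k$ and all weight vectors together, and polynomial size suffices everywhere above it.

Three limitations should be stated. Theorem 1.1 leaves a gap that is polylogarithmic in $k$. Its guarantee is two-sided, so optimizing on the coreset loses a factor $\alpha^2$ in general, and a factor $\alpha$ for $k$-Center. Finally, our lower bounds on the number of points concern subsets of the input. For other summaries we prove only the bound in bits.

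### 1.2 Overview of Techniques

We begin with $k$-Center. Suppose that $k$ unit balls cover the points kept so far, and that a new point $x$ has many kept points within distance $\rho_j$. A $1/k$ fraction of these lie in one ball. If most pairs among them are more than $\rho_{j-1}$ apart, then their variance is large. Their mean is then close both to $x$ and to the center of the ball. Recurrence (1) says that these two distances add up to $\alpha$.

Hence $x$ can be discarded whenever the number of neighbors grows by a large multiple of $k$ from one radius to the next. If this never happens, there are only $O(k^{J(\alpha)})$ points. A tree of regular simplices shows that every step of this argument is tight.

For ordered objectives, finding one distant point is not enough. We must preserve the *number* of points beyond each threshold, in both directions. We therefore replace the greedy rule by a doubly stochastic matrix that spreads each point over neighborhoods of the above kind. This matrix transports mass between the data and a random sample, and almost no mass moves from far points to near ones.

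The matrix does not depend on the centers. Consequently we need no union bound over center sets, which would cost another factor of $k$. A decomposition into $O(\log n)$ layers lets one sample serve all thresholds. Adding a lightly weighted $k$-Center coreset to each layer avoids a second factor of $\log n$.

### 1.3 Related Work

Dimension-free coresets with error $1\pm\epsilon$ are known for $k$-Means [FSS13], for $k$-Median [SW18], and for every fixed power of the distances [HV20]. See [HHLX26] for recent tight bounds. These results do not extend to $k$-Center.

Approximation algorithms for ordered and symmetric-norm clustering appear in [CS19, ABB+23]. Jiang, Krauthgamer and Sapir [JKS24] study dimension reduction for $k$-Center at constant distortion. In streams with deletions, even a constant approximation of the Euclidean diameter needs polynomial space [PSW26].

We use several existing ideas. Reducing all weight vectors to $p$-Centrum is from [BJKW19], who also proved the first $\Omega(\log n)$ lower bound. Our layering is a deterministic variant of the successive sampling of Mettu and Plaxton [MP04]. The variance argument is in the spirit of Jung's theorem and of the $k=1$ result of [AS15].

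## 2 Preliminaries

Copies of a point in $X$ are treated as distinct elements. We write $B(x,\rho)$ for the closed ball, with $B(x,\infty)=\mathbb R^d$. For weights $\nu$ we write $\nu(Y):=\sum_{y\in Y}\nu(y)$.

Let $y,y'$ be independent, identically distributed points with mean $\mu$, and let $\sigma^2:=\mathbb E\|y-\mu\|^2$. Then for every $z$,
$$\mathbb E\|y-z\|^2=\sigma^2+\|\mu-z\|^2,\qquad\mathbb E\|y-y'\|^2=2\sigma^2.\tag{2}$$

Nonnegative weights $\nu$ on a finite set are *$(\rho,N)$-sparse* if every subset $Y$ satisfies
$$\sum_{y,y'\in Y:\ \|y-y'\|\le\rho}\nu(y)\nu(y')\le N\,\nu(Y),$$
where the sum is over ordered pairs, including $y=y'$. This holds in particular if $\nu(B(y,\rho))\le N$ for all $y$ in the support of $\nu$.

**Lemma 2.1** (Ky Fan dominance; see [MOA11]). *Let $a,b\in\mathbb R_+^n$. Suppose that for every $p$, the sum of the $p$ largest entries of $a$ is at most that of $b$. Then $f(a)\le f(b)$ for every monotone symmetric norm $f$, and in particular for every ordered weighted sum with non-increasing weights.*

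**Lemma 2.2** ([MT10]). *Consider finitely many bad events determined by independent random variables. Suppose each has probability at most $\pi$ and shares variables with at most $D$ others, where $e\pi(D+1)\le1$. Then repeatedly resampling the variables of a violated event avoids all the events, after an expected number of steps at most linear in their number.*

## 3 The Basic Case: $k$-Center

We first treat $p=1$, where multiplicities play no role. The result is also a subroutine of the general construction.

**Theorem 3.1.** *For every $\alpha>\sqrt2$, a deterministic polynomial-time algorithm finds $S\subseteq X$ of size $O(k^{J(\alpha)})$ such that $\operatorname{cost}_1(X,C)\le\alpha\operatorname{cost}_1(S,C)$ for every center set $C$.*

We rely on two lemmas, proved in Section 3.1. The first describes the recurrence.

**Lemma 3.2.** *Let $\alpha>\sqrt2$.*

1. *The sequence $\rho_j$ is strictly increasing, $J(\alpha)$ is finite, and for $1\le j\le J(\alpha)$,*
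$$\sqrt{\rho_j^2-\rho_{j-1}^2/2}+\sqrt{1-\rho_{j-1}^2/2}=\alpha.\tag{3}$$
2. *The function $J$ is non-increasing, and $J(\beta)=J(\alpha)$ for some $\beta\in(\sqrt2,\alpha)$.*
3. *As $\alpha\to\sqrt2$, we have $J(\alpha)=\Theta((\alpha-\sqrt2)^{-1/2})$, with absolute constants.*

For both upper bounds, fix $\sqrt2<\beta<\gamma<\alpha$ with $J(\beta)=J(\alpha)=:J$. Let $\rho_1,\dots,\rho_J$ be the sequence (1) **for $\beta$**, and put $\rho_{J+1}:=\infty$. Given a center set $C$ and a radius $r>0$, call a point *near* if its distance to $C$ is at most $r$, and *far* if this distance exceeds $\gamma r$.

**Lemma 3.3.** *There is an integer $M=M(\beta,\gamma)$ such that the following holds for all $C$, all $r$, and every far point $x$.*

1. *The ball $B(x,\rho_1r)$ contains no near point.*
2. *If $2\le j\le J+1$ and $\nu$ is $(\rho_{j-1}r,N)$-sparse, then the near points in $B(x,\rho_jr)$ have total $\nu$-weight at most $MkN$.*

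**Construction and Coreset Size.** Let $N_j:=(3Mk)^{j-1}$. For a radius $r$, build a set $S_r$ by scanning $X$ in any order. Discard the current point $x$ if
$$|S_r\cap B(x,\rho_jr)|\ge N_j\quad\text{for some }1\le j\le J+1,$$
and otherwise add it to $S_r$. The rule for $j=J+1$ gives $|S_r|\le(3Mk)^J$.

Next, choose a set $G$ of $k+1$ points by farthest-first traversal [Gon85]. Let $\Delta$ be the distance of the last point from the earlier ones. Then $G$ is $\Delta$-separated, and every point of $X$ is within $\Delta$ of $G$. We may assume $\Delta>0$, as otherwise $X$ has at most $k$ distinct points.

Let $S$ be the union of $G$ and the sets $S_r$ for $r=(\alpha/\gamma)^m\Delta/2$, where $m=0,1,\dots$ runs up to the first value with $r\ge3\Delta$. There are $O(1)$ such radii, so $|S|=O(k^J)$.

**Coreset Accuracy.** Each point of $S_r$ has at most $N_j-1$ *earlier* points of $S_r$ within distance $\rho_jr$. Hence unit weights on $S_r$ are $(\rho_jr,2N_j)$-sparse for every $j\le J$.

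We claim that if all points of $S_r$ are near, then no point $x\in X$ is far. A far point would have been discarded, so $B(x,\rho_jr)$ would contain $N_j$ near points of $S_r$ for some $j$. For $j=1$ this contradicts Lemma 3.3(1). For $j\ge2$ it contradicts Lemma 3.3(2), because $N_j>Mk\cdot2N_{j-1}$.

Now fix $C$ and let $r^*:=\operatorname{cost}_1(S,C)$. Two points of $G$ share a closest center, so $r^*\ge\Delta/2$. If $r^*\ge3\Delta$, then
$$\operatorname{cost}_1(X,C)\le r^*+\Delta\le\tfrac43r^*\le\alpha r^*.$$
Otherwise one of our radii satisfies $r^*\le r\le(\alpha/\gamma)r^*$, and the claim gives $\operatorname{cost}_1(X,C)\le\gamma r\le\alpha r^*$. This proves Theorem 3.1. ∎

### 3.1 Proofs of Technical Lemmas

*Proof of Lemma 3.2.* Here $\rho_j$ is the sequence for $\alpha$. Whenever $\rho_j\le\sqrt2$, put $u_j:=\sqrt{1-\rho_j^2/2}$ and $t_j:=u_j-\alpha/2$. Let $\kappa:=(\alpha^2-2)/4>0$. Expanding (1) gives
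$$\rho_j^2-\rho_{j-1}^2/2=(\alpha-u_{j-1})^2,\qquad\rho_j^2-\rho_{j-1}^2=2(t_{j-1}^2+\kappa).$$
These identities prove the first part.

The right side of (1) is continuous and increasing in both $\alpha$ and $\rho_{j-1}\in[0,\sqrt2]$. So $J$ is non-increasing, and the strict inequality $\rho_{J(\alpha)}>\sqrt2$ survives a small decrease of $\alpha$. This proves the second part.

For the third part, assume $\kappa$ is small. For $1\le j<J(\alpha)$,
$$t_{j-1}-t_j=\frac{t_{j-1}^2+\kappa}{u_{j-1}+u_j}.$$
The denominator is at most $2$, and $|t_j|\le1$. Hence $O(\kappa^{-1/2})$ indices have $|t_j|\le\sqrt\kappa$, and $O(2^{-m}\kappa^{-1/2})$ indices have $2^m\sqrt\kappa<|t_j|\le2^{m+1}\sqrt\kappa$. Summing over $m\ge0$ gives $J(\alpha)=O(\kappa^{-1/2})$.

Conversely, $\sqrt\kappa\le t_0<0.3$. While $0\le t_{j-1}<0.3$, we have $u_{j-1}^2-t_{j-1}^2-\kappa>0$, so the sequence continues, and the denominator exceeds $0.7$. A step from $t_{j-1}\ge\sqrt\kappa$ therefore has length at most $\frac67t_{j-1}$. So the first term below $\sqrt\kappa$ is at least $\sqrt\kappa/7$. From there until the terms become negative, each step has length at most $3\kappa$. Thus $J(\alpha)=\Omega(\kappa^{-1/2})$. ∎

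*Proof of Lemma 3.3.* Rescale so that $r=1$. The first part holds because $\rho_1+1=\beta<\gamma$. For the second, choose $M$ such that
$$\beta+2/\sqrt M\le\gamma\qquad\text{and}\qquad(1-1/M)\rho_J^2>2.$$
If the conclusion fails, there are $c\in C$ and $Y\subseteq B(c,1)\cap B(x,\rho_j)$ with $\nu(Y)>MN$. Draw two independent points from $Y$ proportionally to $\nu$. By sparsity, they are within distance $\rho_{j-1}$ with probability less than $1/M$. By (2), the mean $\mu$ and variance $\sigma^2$ of this distribution satisfy
$$\sigma^2\ge(1-1/M)\rho_{j-1}^2/2,\qquad\|\mu-c\|^2\le1-\sigma^2,\qquad\|\mu-x\|^2\le\rho_j^2-\sigma^2.$$
If $j=J+1$, the first inequality gives $\sigma^2>1$, contradicting the second. If $j\le J$, then $\rho_{j-1}\le\sqrt2$, so $\sigma^2\ge\rho_{j-1}^2/2-1/M$. Identity (3) for $\beta$ now gives
$$\|x-c\|\le\|x-\mu\|+\|\mu-c\|\le\beta+2/\sqrt M\le\gamma,$$
which contradicts that $x$ is far. ∎

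## 4 Simultaneous Coreset for Ordered $k$-Median

**Theorem 4.1.** *Let $\alpha>\sqrt2$ and $J=J(\alpha)$. Given $k$ and a multiset $X\subset\mathbb R^d$ of $n\ge2$ points, one can compute in expected polynomial time a simultaneous coreset of distortion $\alpha$ and size*
$$O\big(k^J\log^{J+2}(2k)\,\log n\big).$$
*The same distortion bound holds for every monotone symmetric norm of the vector of distances to the centers.*

Section 4.1 deterministically partitions $X$ into groups and builds the matrices. Section 4.2 samples from the groups, and Section 4.3 proves accuracy.

We keep $\beta,\gamma,\rho_j$ and $M$ from Section 3. Let $\epsilon\le1/100$ be a positive constant, chosen in terms of $\alpha$ and $\gamma$ at the end of the proof. A *grid radius* is an integer power of $1+\epsilon$. Let $R=O(1)$ bound the number of grid radii in any interval $[\epsilon\Lambda,5\Lambda)$. Let $c_0\ge1$ be such that Theorem 3.1, with distortion $\gamma$, returns at most $c_0k^J$ points. Set
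$$T:=\lceil A'\log(2k)\rceil,\qquad L:=AT,\qquad s:=64L^{J+2}k^J,\qquad\eta:=2^{-T}.$$
Here the integer constant $A$ is chosen first, so that for all $T\ge1$,
$$L\ge\max\{8,TR\},\qquad\frac{3MJT}{L}\le\epsilon,\qquad(TJ+1)\,2^Te^{-\epsilon^2L/24}\le\frac1{6TR}.\tag{4}$$
Then the constant $A'$ is chosen so that
$$c_0k^J\eta\le\epsilon^2/(2s).\tag{5}$$

### 4.1 Layers and Couplings

We construct nested sets $X=X_0\supseteq X_1\supseteq\dots\supseteq X_I$, with $n_t:=|X_t|$. We stop at the first index $I$ with $n_I<s$. For $t<I$ define
$$w_t:=\lfloor n_t/s\rfloor\ge n_t/(2s),\qquad N_{t,j}:=Lw_t(Lk)^{j-1}.$$
Round $t$ has three steps.

**Step 1: blocks.** Let $b_t:=\lfloor n_t/(8k)\rfloor$. Starting from $X_t$, repeat the following $6k$ times. Find a smallest ball that is centered at a remaining point and contains at least $b_t$ remaining points, and set aside $b_t$ of them as a *block*. Let $\Lambda_t$ be the largest radius used.

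**Step 2: couplings.** For each grid radius $r\in[\epsilon\Lambda_t,5\Lambda_t)$, start a new *coupling* $(t,r)$. It is a symmetric matrix $K$ indexed by $X_t$, initially zero. It is *live* in rounds $t,\dots,t+T-1$. A point is *open* in a coupling if its row sum is less than $1$.

Advance every live coupling $(i,r)$ by phases $j=1,\dots,J+1$. Let $V_{t,j}$ be its set of open points at the start of phase $j$. In this phase, visit once each unordered pair of distinct elements $x,y\in V_{t,j}$ with $\|x-y\|\le\rho_jr$. Increase $K(x,y)=K(y,x)$ by the largest amount, up to $1/N_{t,j}$, that keeps both row sums at most $1$.

**Step 3: groups.** From each block, remove the points that are still open in some live coupling. Split the rest of the block into *groups* of exactly $w_t$ points, leaving fewer than $w_t$ points over. The *layer* $Y_t$ is the union of all these groups, and $X_{t+1}:=X_t\setminus Y_t$.

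By Step 3, the open points of every live coupling lie in $X_t$ at the start of round $t$.

**Lemma 4.2.** *For every $t<I$:*

1. *We have $n_{t+1}\le n_t/2$, and hence $w_{t+1}\le w_t/2$ if $t+1<I$.*
2. *Every center set is at distance at least $\Lambda_t/2$ from at least $n_t/8$ points of $X$.*

*Proof.* At most $n_t/4+6k$ points lie outside the blocks, and at most $6kw_t$ are left over in Step 3.

Two points within distance $\rho_jr$ that are both open after phase $j$ received the full increment $1/N_{t,j}$. An open point has fewer than $N_{t,j}$ such partners. Since $\rho_{J+1}=\infty$, each coupling ends the round with at most $N_{t,J+1}$ open points. There are at most $TR\le L$ live couplings, and $LN_{t,J+1}\le n_t/64$. Therefore
$$n_{t+1}\le n_t/4+12kw_t+n_t/64\le n_t/2.$$

For the second part, consider the moment in Step 1 when the radius $\Lambda_t$ was used. At least $n_t/4$ points remained. An open ball of radius $\Lambda_t/2$ contains fewer than $b_t$ of them, since otherwise a smaller radius was available. So $k$ such balls miss at least $n_t/4-kb_t\ge n_t/8$ points. ∎

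For a coupling $(i,r)$, let $h:=\min\{i+T,I\}$. After its last round, all its open points lie in $X_h$. We add their remaining deficits to the diagonal. This makes $K$ symmetric and doubly stochastic on $X_i$.

**Lemma 4.3.** *For every coupling $(i,r)$ and every $i\le t<h$:*

1. *If $2\le j\le J+1$ and $y\in V_{t,j}$, then $|V_{t,j}\cap B(y,\rho_{j-1}r)|\le N_{t,j-1}$.*
2. *If $y\in Y_t$, then $K(x,y)\le4/(Lw_t)$ for all $x$.*

*Proof.* The first part is the bound on partners from the previous proof, applied to phase $j-1$ and counting $y$ itself. A point of $Y_t$ is not open after round $t$, so
$$K(x,y)\le\sum_{t'\le t}\sum_j\frac1{N_{t',j}}\le\sum_{t'\le t}\frac2{Lw_{t'}}\le\frac4{Lw_t}.\qquad∎$$

### 4.2 Sampling the Coreset

Choose a uniformly random *representative* from each group, independently. Give it weight equal to the size of its group, and give the other members weight $0$. Give each point of $X_I$ weight $1$. Denote these weights by $\omega$.

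Fix a coupling $(i,r)$. Let $\omega^\circ$ equal $\omega$ on $X_i\setminus X_h$ and equal $1$ on $X_h$. If $h=I$, then $\omega^\circ=\omega$ on $X_i$. Otherwise both give $X_h$ total weight $n_h\le\eta n_i$. In either case,
$$|\omega(F)-\omega^\circ(F)|\le\eta n_i\qquad\text{for all }F\subseteq X_i.\tag{6}$$

The *load* of $x\in X_i$ is $\ell(x):=\sum_yK(x,y)\,\omega^\circ(y)$. Call $y$ *crowded* if, for some round $t$ and some phase $j\ge2$,
$$y\in V_{t,j}\qquad\text{and}\qquad\omega^\circ\big(V_{t,j}\cap B(y,\rho_{j-1}r)\big)>3N_{t,j-1}.$$
Define
$$Z_1:=\sum_{x\in X_i}\big(|\ell(x)-1|-\epsilon\big)_+,\qquad Z_2:=\sum_{y\text{ crowded}}\omega^\circ(y).$$
The coupling is *good* if $Z_1+Z_2\le\eta n_i$. This condition does not mention centers, and it can be checked in polynomial time.

**Lemma 4.4.** *Representatives that make all couplings good can be found in expected polynomial time.*

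*Proof.* We have $\mathbb E\,\omega^\circ(y)=1$ for all $y$, so $\mathbb E\,\ell(x)=1$. By Lemma 4.3(2), $\ell(x)$ is a nonnegative constant plus independent terms in $[0,4/L]$, one for each group. Its variance is thus at most $4/L$, and Bernstein's inequality gives
$$\Pr\big[|\ell(x)-1|>\epsilon\big]\le2e^{-\epsilon^2L/12}.$$
By Cauchy–Schwarz and $L\ge8$, we get $\mathbb EZ_1\le n_ie^{-\epsilon^2L/24}$.

Next, fix $y\in V_{t,j}$ with $j\ge2$, write $N:=N_{t,j-1}$, and condition on $\omega^\circ(y)>0$. Since $V_{t,j}\subseteq X_t$, all weights in $V_{t,j}$ are at most $w_t\le N/L$. By Lemma 4.3(1), the weight of $V_{t,j}\cap B(y,\rho_{j-1}r)$ without $y$ is a sum of independent terms in $[0,N/L]$ with total mean at most $N$. By the Chernoff bound, it exceeds $2N$ with probability at most $e^{-L/3}$. There are at most $TJ$ pairs $(t,j)$, so $\mathbb EZ_2\le n_iTJe^{-L/3}$.

By Markov's inequality and (4), a coupling fails to be good with probability at most $1/(6TR)$. This event depends on at most $T$ consecutive layers, so it shares variables with fewer than $2TR$ other such events. Lemma 2.2 applies. ∎

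Fix such representatives. Finally, apply Theorem 3.1 with distortion $\gamma$ to each layer $Y_t$, obtaining a set $S_t$ of *anchors*. Transfer weight
$$a_t:=\lfloor\eta n_t/\epsilon\rfloor$$
to each anchor from the representative of its own group. By (5),
$$|S_t|\,a_t\le\epsilon w_t\qquad\text{and}\qquad\eta n_t\le\epsilon w_t.\tag{7}$$

The resulting weights $\omega'$ define the coreset $X'$. They are nonnegative integers, and they preserve the total weight of every group. By (7), we have $\omega'\ge(1-\epsilon)\omega$ pointwise, and every anchor in $S_t$ has weight at least $a_t$.

Each layer contributes at most $2s+c_0k^J$ points, and there are at most $\log_2n$ layers. Together with $|X_I|<s$, this gives the size stated in Theorem 4.1.

### 4.3 Accuracy for All Weight Vectors

Fix a center set $C$. Let $\tau(u)$ be the number of points of $X$ at distance more than $u$ from $C$, and let $\tau'(u)$ be their total $\omega'$-weight.

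**Lemma 4.5.** *For every grid radius $r$,*
$$\tau(\gamma r)\le(1+10\epsilon)\,\tau'(r)+8\,\tau\!\left(\tfrac r{2\epsilon}\right),\qquad\tau'(\gamma r)\le(1+10\epsilon)\,\tau(r)+8\,\tau\!\left(\tfrac r{2\epsilon}\right).$$

*Proof.* Both inequalities compare the far points on one side with the non-near points on the other. We prove them separately on disjoint parts of $X$.

*The easy parts.* A layer with no far point contributes nothing to the left sides. If $r\ge5\Lambda_t$, then every group of $Y_t$ has diameter at most $2\Lambda_t<(\gamma-1)r$. Such a group cannot contain both a far point and a near point, and its weight equals its size. So both inequalities hold on $Y_t$ with factor $1$ and no additive term. The same is true on $X_I$, where all weights are $1$.

Let $i$ be the first index such that $r<5\Lambda_i$ and $Y_i$ contains a far point. If there is none, we are done. Otherwise it remains to treat $X_i$. If $r<\epsilon\Lambda_i$, then $X_i$ contributes at most $n_i$ to either left side, and $n_i\le8\tau(r/(2\epsilon))$ by Lemma 4.2(2).

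We may thus assume that the coupling $(i,r)$ exists. Let $F$ be the set of far points of $X_i$, and let $H\supseteq F$ be the set of its non-near points. It suffices to prove
$$|F|\le(1+10\epsilon)\,\omega'(H)\qquad\text{and}\qquad\omega'(F)\le(1+10\epsilon)\,|H|.\tag{8}$$

*Little mass joins far and near points.* We claim that every $x\in F$ satisfies
$$\sum_{y\text{ near}}K(x,y)\le\epsilon,\qquad\sum_{y\text{ near, not crowded}}K(x,y)\,\omega^\circ(y)\le\epsilon.\tag{9}$$
The diagonal contributes nothing to these sums. By Lemma 3.3(1), neither do the phases with $j=1$.

A phase $(t,j)$ with $j\ge2$ adds at most $1/N_{t,j}$ to $K(x,y)$, and only for $y\in V_{t,j}\cap B(x,\rho_jr)$. Unit weights on $V_{t,j}$ are $(\rho_{j-1}r,3N_{t,j-1})$-sparse by Lemma 4.3(1). By definition, so are the weights $\omega^\circ$ on the non-crowded points of $V_{t,j}$. By Lemma 3.3(2), the phase contributes at most
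$$\frac{3MkN_{t,j-1}}{N_{t,j}}=\frac{3M}{L}$$
to either sum. There are at most $TJ$ such phases, so (9) follows from (4).

*First inequality of (8).* Consider
$$\sum_{x\in F}\sum_yK(x,y)\,\omega^\circ(y)=\sum_{x\in F}\ell(x)\ge(1-\epsilon)|F|-Z_1.$$
The columns of $K$ sum to $1$. So the points $y\in H$ contribute at most $\omega^\circ(H)$, and the crowded points contribute at most $Z_2$. By (9), all other points contribute at most $\epsilon|F|$. Since the coupling is good, (6) gives
$$(1-2\epsilon)|F|\le\omega(H)+2\eta n_i.$$
The layer $Y_i$ contains a far point, so some anchor in $S_i$ lies in $H$. Hence
$$\eta n_i\le\epsilon(a_i+1)\le\epsilon\big(\omega'(H)+|F|\big).$$
Together with $\omega\le\omega'/(1-\epsilon)$, this yields
$$(1-4\epsilon)|F|\le\Big(\frac1{1-\epsilon}+2\epsilon\Big)\omega'(H).$$
The first inequality follows because $\epsilon\le1/100$.

*Second inequality of (8).* By (9) and the symmetry of $K$, every $y\in F$ has $\sum_{x\in H}K(x,y)\ge1-\epsilon$. Apply this first to a far point $y\in Y_i$. By Lemma 4.3(2),
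$$|H|\ge(1-\epsilon)Lw_i/4\ge w_i.$$
Now apply it to all $y\in F$, with weights $\omega^\circ(y)$. Using (7),
$$(1-\epsilon)\,\omega^\circ(F)\le\sum_{x\in H}\ell(x)\le(1+\epsilon)|H|+\eta n_i\le(1+2\epsilon)|H|.$$
Finally, by (6) and (7),
$$\omega'(F)\le\omega^\circ(F)+\eta n_i+\sum_{t\ge i}\epsilon w_t\le\omega^\circ(F)+3\epsilon w_i\le(1+10\epsilon)|H|.\qquad∎$$

*Proof of Theorem 4.1.* Let $\gamma':=(1+\epsilon)\gamma$. For $u>0$, apply Lemma 4.5 to a grid radius in $[u,(1+\epsilon)u]$. Since $\tau$ and $\tau'$ are non-increasing,
$$\tau(\gamma'u)\le(1+10\epsilon)\,\tau'(u)+8\,\tau\!\left(\tfrac u{2\epsilon}\right),\qquad\tau'(\gamma'u)\le(1+10\epsilon)\,\tau(u)+8\,\tau\!\left(\tfrac u{2\epsilon}\right).$$
These inequalities remain true when every value of $\tau$ and $\tau'$ is truncated at $p$. Moreover,
$$\operatorname{cost}_p(X,C)=\int_0^\infty\min\{p,\tau(u)\}\,du,$$
and likewise for $X'$. Integrating gives
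$$\Big(\frac1{\gamma'}-16\epsilon\Big)\operatorname{cost}_p(X,C)\le(1+10\epsilon)\operatorname{cost}_p(X',C),$$
$$\operatorname{cost}_p(X',C)\le\gamma'(1+26\epsilon)\operatorname{cost}_p(X,C).$$
Since $\gamma<\alpha$, a small enough $\epsilon$ gives distortion $\alpha$ for all $p$ and $C$. Lemma 2.1 extends this to all weight vectors and all monotone symmetric norms. ∎

The construction reads only pairwise distances. It therefore applies unchanged in any Hilbert space, such as the feature space of a kernel.

### 4.4 Lower Bounds

For $\alpha<\sqrt2$ we recall the example of [AS15]. Take $2^{\Omega(d)}$ unit vectors with pairwise inner products at most a small constant $\delta$. The center $-x$ is at distance $2$ from $x$ and within $\sqrt{2+2\delta}$ of every other vector. So no point can be omitted, even for $k=1$.

We now show that the exponent $J(\alpha)$ is optimal for every $\alpha>\sqrt2$, including the breakpoints.

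**Theorem 4.6.** *Let $\alpha>\sqrt2$, $J=J(\alpha)$ and $k>J$. The following hold in sufficiently high dimension.*

1. *Some input requires $\lceil k/J\rceil^J$ points in every $k$-Center coreset of distortion $\alpha$.*
2. *A data structure that answers each query $C$, with probability at least $2/3$, by a value in $[\operatorname{cost}_1(X,C)/\alpha,\ \operatorname{cost}_1(X,C)]$ needs $\Omega(k^J)$ bits in the worst case.*
3. *There is a constant $c=c(\alpha)$ such that for every $n\ge k^c$, some $n$-point input requires $\Omega(k^J\log n/\log k)$ points in every simultaneous coreset of distortion $\alpha$.*

All three parts use one configuration.

**Lemma 4.7.** *There is a set $P$ of $\lceil k/J\rceil^J$ points, each of norm $2\alpha$, with the following property. For every $x\in P$ there is a set $C_x$ of at most $k-1$ centers such that*
$$\operatorname{dist}(y,C_x)\le1\quad\text{for all }y\in P\setminus\{x\},\qquad\operatorname{dist}(x,C_x)\ge\alpha+\frac1{5|P|}.$$

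*Proof.* In this proof $\rho_j$ is the sequence (1) for $\alpha$ itself. Let $m:=\lceil k/J\rceil\ge2$ and $\theta:=(1-m^{-J})^{-1/2}\le\sqrt2$. Take orthonormal vectors $e_\xi$, one for each string $\xi$ over $[m]$ of length between $1$ and $J$. For $a\in[m]^J$ define
$$x_a:=\theta\sum_{j=1}^J\sqrt{(\rho_j^2-\rho_{j-1}^2)/2}\;\,e_{(a_j,\dots,a_J)}.$$
If $j$ is the largest index at which $a$ and $b$ differ, then $\|x_a-x_b\|=\theta\rho_j$. All these points have norm $\theta\rho_J/\sqrt2\le\sqrt{\alpha^2+1}\le2\alpha$. Translate them in a new orthogonal direction so that their norm is $2\alpha$, and call the result $P$.

Fix $x=x_a$. Partition the other points $x_b$ according to the largest index $j$ with $b_j\ne a_j$ and the value of $b_j$. There are $J(m-1)\le k-1$ parts, and we use one center for each.

Let $Q$ be a part with index $j$, mean $\mu$ and variance $\sigma^2$. Its diameter is at most $\theta\rho_{j-1}$, and two uniform samples from $Q$ coincide with probability at least $m^{-J}$. By (2) and the choice of $\theta$,
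$$\sigma^2\le\rho_{j-1}^2/2\le1.$$
By symmetry, all points of $Q$ are at distance $\sigma$ from $\mu$. They are also equidistant from $x$, so $x-\mu$ is orthogonal to $y-\mu$ for all $y\in Q$. Hence the center
$$c:=\mu+\sqrt{1-\sigma^2}\;\frac{\mu-x}{\|\mu-x\|}$$
is at distance exactly $1$ from every point of $Q$. Write $u:=\sqrt{1-\rho_{j-1}^2/2}$. By (2) and (3),
$$\|x-c\|=\sqrt{\theta^2\rho_j^2-\sigma^2}+\sqrt{1-\sigma^2}\ge\theta(\alpha-u)+u\ge\alpha+(\theta-1)(\alpha-1).$$
To finish, note that $\theta-1\ge1/(2|P|)$ and $\alpha-1>0.4$. ∎

*Proof of Theorem 4.6.* For the first part, take $X=P$. A subset that omits $x$ fails on $C_x$.

For the second part, let $X$ be an arbitrary subset of $P$. A correct answer to the query $C_x$ exceeds $1$ exactly when $x\in X$. The data structure thus solves the one-way Index problem on $|P|$ bits, which requires $\Omega(|P|)$ bits [KNR99].

For the third part, let $\lambda:=1/(2\alpha)$ and $q:=\lceil81\alpha^4|P|^2\rceil$. Let $g$ be the largest integer with $2|P|q^g\le n$. Then $g=\Omega(\log n/\log k)$ when $c$ is large enough. The input consists of the scaled sets $\lambda^tP$ for $t=1,\dots,g$, where each point of $\lambda^tP$ has multiplicity $q^t$. We pad it to $n$ points with copies of the origin. We show that a simultaneous coreset $X'$ must contain all $g|P|$ nonzero locations.

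Let $W_t$ be the weight that $X'$ places on the first $t$ scaled sets, and let $D_t$ be the corresponding weighted sum of norms. Then $D_t\ge2\alpha\lambda^tW_t$. If $W_t>0$, use the center set $\{0\}$ and $p=W_t$ to get
$$D_t\le\alpha\operatorname{cost}_{W_t}(X,\{0\})\le\alpha\Big(2\alpha|P|\sum_{t'\le t}(q\lambda)^{t'}+2\alpha\lambda^{t+1}W_t\Big)\le4\alpha^2|P|(q\lambda)^t+\frac{D_t}2.$$
So $D_t\le8\alpha^2|P|(q\lambda)^t$. This also holds when $W_t=0$, and in particular for $t=0$.

Suppose that $X'$ omits $\lambda^tx$ for some $x\in P$. Take $C:=\lambda^tC_x\cup\{0\}$ and $p:=q^t$. Every point of $X'$ outside the first $t-1$ scaled sets is within distance $\lambda^t$ of $C$. Therefore
$$\operatorname{cost}_p(X',C)\le p\lambda^t+D_{t-1}\le(q\lambda)^t\Big(1+\frac{16\alpha^3|P|}{q}\Big).$$
On the other hand, the $p$ copies of $\lambda^tx$ give
$$\operatorname{cost}_p(X,C)\ge(q\lambda)^t\Big(\alpha+\frac1{5|P|}\Big).$$
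By the choice of $q$, the ratio exceeds $\alpha$, a contradiction. ∎

If $\alpha$ is not a breakpoint of $J$, the first two parts already hold in dimension $O(\log k)$. To see this, apply Lemma 4.7 to a slightly larger distortion with the same value of $J$. Then apply the Johnson–Lindenstrauss lemma [JL84] to the $k^{O(1)}$ points and centers.
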